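# The hipster effect with many styles: how much choice do anti-conformists need?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anti-conformists who choose between two styles and perceive trends with a delay synchronize through a Hopf bifurcation. Touboul, who showed this, asked whether a wider choice dissolves the effect. We treat any number $P$ of styles. In a population of hipsters with sensitivity $\beta$, the disordered state attracts all solutions for all delays exactly when $P\ge\beta$. Beyond the Hopf curve, every constant non-uniform history leads to persistent oscillations, and the bifurcation is supercritical for every $P$ and every delay. Our main result is global: for $\beta/P$ up to an absolute constant larger than $1$, the Hopf curve is the exact boundary of convergence from arbitrary initial data, whatever $P$. Finally, at low noise there are stable fashion cycles in which hipsters adopt the styles one after another. With three or more styles, an arbitrarily small minority of hipsters sustains them.

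## Introduction

*Would hipsters still look alike if they had more to choose from?* The question also concerns customers who pick the shortest queue and routers that pick the least loaded server on the basis of stale information [12]. In each case, many agents avoid the crowd in the same way at the same time.

Touboul [15] analyzed this effect for binary choices. In the mean-field limit he located a delay-induced Hopf bifurcation, which requires a majority of hipsters, and showed that it is supercritical. That analysis is local. He simulated two models with more choices and left their study open. Related work treats asymmetric interactions [3] and spreading on networks [10]. For a population of hipsters only, the $P$-style equation also describes queues with delayed logit choice. There Novitzky, Pender, Rand and Wesson [13] obtained the linear threshold for any number of queues, and supercriticality for two.

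Two difficulties appear when $P\ge3$. The equation is no longer scalar, and the choice function is no longer steepest at equilibrium. The usual slope criteria therefore miss the linear threshold. We overcome this by coupling an entropy inequality to a frequency estimate. To our knowledge, the result is the first proof, for more than two choices, that local stability implies global stability up to the Hopf curve.

The delay-independent threshold $\beta=P$ is the counterpart of the uniqueness threshold of the antiferromagnetic Potts model on trees. Bencs, de Boer, Buys and Regts [1] established it for large degree, and Wu, Xu and Yang [16] for general degree by means of a convex potential. We do not claim that this threshold value is new. The main work here lies above it, where convergence depends on the length of the delay.

The paper is organized as follows. Section 1 introduces the model. Section 2 proves the entropy inequality and applies it to finite networks. Section 3 treats the delay-induced transition and contains the main result, Proposition 3. Section 4 constructs stable fashion cycles.

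## 1. The hipster model with $P$ styles

### 1.1. The agents and their large $n$ limit

Functions act on vectors of $\mathbb R^P$ coordinatewise. We write $\langle v\rangle=P^{-1}\sum_av_a$ and $\sigma(v)=e^v/\sum_ae^{v_a}$.

Each of $n$ agents has a state $X_i(t)\in\{\mathbf e_1,\dots,\mathbf e_P\}$ and a type $\varepsilon_i=-1$ (hipster) or $\varepsilon_i=1$ (mainstream). Agent $i$ perceives the trend
$$m_i(t)=\sum_jA_{ij}X_j(t-\tau_{ij}),$$
where $A$ is a stochastic matrix and $\tau_{ij}>0$. At rate one, it redraws its style from the distribution $\sigma(\varepsilon_i\beta m_i(t))$. For $P=2$ this heat-bath rule gives the dynamics of [15], with times doubled and our $\beta$ equal to $2\beta\bar J$ there. It differs from the two multi-choice rules simulated in [15].

Compensating the jumps gives
$$X_j(t)=e^{-t}X_j(0)+\int_0^te^{s-t}\sigma(\varepsilon_j\beta m_j(s))\,ds+N_j(t).\tag{1}$$
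The stochastic integrals $N_j$ are orthogonal for distinct agents. Moreover $\mathbb E|N_j(t)|^2\le1$, because jumps have squared length at most $2$.

Suppose that $A_{ij}=1/n$, $\tau_{ij}=\tau$, and a fraction $q$ of agents are hipsters. By (1) and Gronwall's lemma, if the initial shares converge, then the shares $x^n=n^{-1}\sum_iX_i$ converge at each fixed time to the solution of
$$\dot x(t)=-x(t)+q\,\sigma(-\beta x(t-\tau))+(1-q)\,\sigma(\beta x(t-\tau)).\tag{2}$$
Initial histories for (2) are continuous with values in the probability simplex.

### 1.2. Stability of the disordered state

The disordered state is $x_a=1/P$. Its dispersion relationship, with multiplicity $P-1$, is
$$\mu+1+\lambda e^{-\mu\tau}=0,\qquad \lambda=(2q-1)\beta/P.$$
Put $\tau_c(\lambda)=\infty$ for $0<\lambda\le1$. For $\lambda>1$, define the decreasing function
$$\tau_c(\lambda)=\frac{\pi-\arctan\omega}{\omega},\qquad\omega=\sqrt{\lambda^2-1}.$$
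The following facts are classical [9, 5].

- For $\tau<\tau_c$, all roots have negative real part.
- At $\tau_c$, the simple roots $\pm i\omega$ cross the imaginary axis with positive speed, and the others stay to its left.
- For $\tau>\tau_c$, there is a root $\alpha+i\gamma$ with $\alpha>0$ and $0<\gamma\tau<\pi$.

## 2. Diversity and the disordered state

In Sections 2 and 3, **all agents are hipsters**, so $\lambda=\beta/P$. Given a trend $m$, set $z=Pm-1$ and $y=P\sigma(-\beta m)-1$. Then $\langle y\rangle=\langle z\rangle=0$ and $1+y=e^{-\lambda z}/\langle e^{-\lambda z}\rangle$. Jensen's inequality and $z\ge-1$ give $1+y\le e^\lambda$. Taking logarithms also gives
$$\langle J(y)\rangle=-\lambda\langle yz\rangle,\qquad\text{where } J(y)=y\log(1+y).\tag{3}$$
The left side is the symmetrized relative entropy from the uniform distribution, a quantity used for recursions on trees in [8].

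**Lemma 1.** *There is an absolute constant $c_1\in(0,2/9]$ such that, for real $y,z\in(-1,2]$,*
$$J(y)+J(z)+2yz\ge c_1\big((y+z)^2+y^4\big),\qquad y^2\le2J(y).$$

*Proof.* Since $\log(1+y)=2\operatorname{artanh}\frac y{2+y}$, we have
$$J(y)\ge\frac{2y^2}{2+y}+\frac{2y^4}{3(2+y)^3}.$$
This proves the second inequality. Put $S=y+z$, $\Pi=yz$ and $V=(2+y)(2+z)\le16$. By the arithmetic-geometric mean inequality,
$$\frac{J(y)+J(z)}2+yz\ge\frac{2S^2+3S\Pi+\Pi^2}{V}+\frac{2\Pi^2}{3V^{3/2}}\ge\frac1{16}\Big(2\big(S+\tfrac34\Pi\big)^2+\frac{\Pi^2}{24}\Big).$$
The last form is positive definite in $(S,\Pi)$. Finally, $y^4\le(S^2-2\Pi)^2\le32S^2+8\Pi^2$. ∎

The sum $\sum_a(x^n_a)^2$ is the probability that two independently sampled agents wear the same style. It is always at least $1/P$.

**Proposition 1 (Finite networks).** *Let $\lambda<1$ and $1/d=\max_i\sum_jA_{ij}^2$. For any network, delays and initial history,*
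$$\limsup_{t\to\infty}\mathbb E\sum_ax^n_a(t)^2\le\frac1P+\frac{10}{(1-\lambda)^2d}.$$

*Proof.* Let $y_i=P\sigma(-\beta m_i)-1$ and $M=\limsup_t\max_i\mathbb E\langle J(y_i(t))\rangle$, which is finite. By (1), $Pm_i(t)-1$ is the sum of three terms:

- an average of past values $y_j(s)$, with total weight at most one;
- a noise term $P\bar N$, with $\mathbb E|\bar N|^2\le1/d$;
- a remainder $O(e^{-t})$.

Insert this in (3). Bound the first term by $-2yy'\le J(y)+J(y')$, and the second by Cauchy–Schwarz and $y^2\le2J(y)$. This gives
$$M\le\lambda M+\lambda\sqrt{2PM/d},\qquad\text{so}\qquad M\le\frac{2\lambda^2P}{(1-\lambda)^2d}.$$
The same decomposition of $x^n$ gives $\limsup\mathbb E\langle(Px^n-1)^2\rangle\le4M+2P/n$. Conclude using $\langle(Px-1)^2\rangle=P\sum_a x_a^2-1$ and $d\le n$. ∎

## 3. Delays and synchronization

### 3.1. Oscillations beyond the Hopf curve

The first result adapts the theory of slowly oscillating solutions (see [11, 5]) to the difference between two styles.

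**Proposition 2 (Persistent oscillations).** *Let $\tau>\tau_c(\lambda)$. There is $\delta=\delta(\lambda,\tau)>0$, independent of $P$, with the following property. If some difference $x_a-x_b$ has no zero on $[-\tau,0]$, then the solution of (2) does not converge, and*
$$\limsup_{t\to\infty}\max_c|Px_c(t)-1|\ge\delta.$$

*Proof.* The difference $D=x_a-x_b$ satisfies
$$\dot D=-D-\lambda\kappa(t)D(t-\tau),$$
where $\kappa(t)>0$ is the logarithmic mean of $1+y_a$ and $1+y_b$ at time $t-\tau$. In particular, the disordered state is the only equilibrium, so it suffices to prove the lower bound.

The function $H=e^tD$ solves $\dot H=-\lambda e^\tau\kappa H(t-\tau)$. By induction on its zeros $t_1<t_2<\cdots$, the function $|H|$ increases strictly on $[t_k,t_k+\tau]$ and then decreases until the next zero.

Suppose the lower bound fails. Then eventually $|\kappa-1|\le\eta$, where $\eta\to0$ as $\delta\to0$. Since $\lambda\tau>\pi/2$, we may assume that $\lambda\tau e^\tau(1-\eta)>1$. If $H$ were eventually positive, it would eventually decrease, and
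$$H(t)\le\big(1-\lambda\tau e^\tau(1-\eta)\big)H(t-\tau)<0.$$
The same argument applies to $-H$. Hence there are infinitely many zeros.

Take the root $\mu=\alpha+i\gamma$ of Section 1.2, and define
$$\Phi(t)=D(t)+(1+\mu)\int_{t-\tau}^te^{\mu(t-s)}D(s)\,ds.$$
Differentiation gives $\dot\Phi=\mu\Phi-\lambda(\kappa-1)D(t-\tau)$. Since $\Phi$ is bounded and $\alpha>0$, for large $t$ we have
$$|\Phi(t)|\le\frac{\lambda\eta}\alpha\sup_{s\ge t-\tau}|D(s)|.$$
At $t=t_k+\tau$, integration by parts gives $e^t\Phi(t)=\int_{t_k}^te^{(1+\mu)(t-s)}\dot H(s)\,ds$. Here $\dot H$ has constant sign, so $|\Phi(t)|\ge\cos(\gamma\tau/2)|D(t)|$. Also $|D|\le e^\tau|D(t)|$ on $[t_k,t_{k+1}]$.

For large $k$, the positive number $\sup_{s\ge t_k}|D(s)|$ is therefore at most $e^\tau\lambda\eta/(\alpha\cos(\gamma\tau/2))$ times itself. This is impossible for small $\delta$. ∎

### 3.2. The Hopf curve is a global threshold

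**Proposition 3 (Main result).** *There is an absolute constant $\lambda_0>1$ such that, for every $P\ge2$ and $0<\lambda\le\lambda_0$,*
$$\text{all solutions of (2) converge to the disordered state}\iff\tau\le\tau_c(\lambda).$$

Together with Proposition 2, this shows that convergence holds for all delays exactly when $P\ge\beta$.

*Proof.* Necessity is Proposition 2. For sufficiency, we bound $\int_0^\infty\langle y^4\rangle\,dt$. The constants $C$ below are absolute.

**Step 1: Truncation and two identities.** With $z=Px-1$ and $y=P\sigma(-\beta x)-1$, equation (2) reads
$$\dot z=-z+y(t-\tau).$$
Take $\lambda_0\le1.01$. Then $y<1.75$, so eventually $z\le2$ and $1+y\ge e^{-3\lambda}>0.04$. Shift time so that these bounds hold from the start. For $L>0$, put
$$Y=y\mathbf 1_{[0,L]},\qquad Z(t)=\int_0^\infty e^{-s}Y(t-\tau-s)\,ds.$$
The coordinates of $Y$, $Z$ and $\lambda Z$ lie in $I=[-0.97,2]$, and $Y(t-\tau)=Z+\dot Z$.

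Write $[f]=\int_{\mathbb R}\langle f\rangle\,dt$, $\|f\|^2=[f^2]$ and $Q=[Y^4]$. The notation $O(1)$ means bounded independently of $L$.

On $[0,L]$, both $z-Z$ and its derivative are $O(e^{-t})$. Moreover, $\frac d{dt}\log\langle e^{-\lambda z}\rangle=-\lambda\langle y\dot z\rangle$. With (3), this gives
$$[J(Y)]=-\lambda[YZ]+O(1),\qquad[Y\dot Z]=O(1).\tag{4}$$
The second identity is the one underlying Popov's criterion [14].

It suffices to prove $Q=O(1)$. Indeed, $y$ is Lipschitz, so it then tends to zero, and so does $z$.

**Step 2: Low gain or bounded delay.** Convexity of $J$ gives $[J(Z)]\le[J(Y)]$. Lemma 1 and (4) therefore imply
$$c_1\big(\|Y+Z\|^2+Q\big)\le2(1-1/\lambda)[J(Y)]+O(1).$$
This settles the case $\lambda\le1$.

Next, fix any $\tau_0$. The multiplier $1+e^{-i\theta\tau}/(1+i\theta)$ is bounded away from zero for $\theta\in\mathbb R$ and $0\le\tau\le\tau_0$. Since $J(y)\le Cy^2$ on $I$, the same inequality settles $\tau\le\tau_0$ once $\lambda_0-1$ is small in terms of $\tau_0$.

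It remains to treat $\lambda>1$ and $\tau_0\le\tau\le\tau_c(\lambda)$, with $\tau_0$ a large absolute constant.

**Step 3: Frequency estimates.** For the rest of this proof, define $\omega$ from $\tau$ by $\omega\tau+\arctan\omega=\pi$. Our assumption becomes $\lambda\le\lambda_c:=\sqrt{1+\omega^2}$, and $\omega\le\pi/\tau$. Set
$$G(\theta)=-\frac{\lambda e^{-i\theta\tau}}{1+i\theta}=|G|e^{-i\phi},\qquad\phi=\theta\tau+\arctan\theta-\pi,$$
$$c=\frac1{1+\tau\lambda_c^2},\qquad w(\theta)=1-\operatorname{Re}\big((1+ic\theta)G\big),\qquad W=\frac1{2\pi}\int w\,\langle|\hat Y|^2\rangle\,d\theta.$$
Let $k(y)=y^2-J(y)$. Plancherel's identity and (4) give
$$W=[Y^2]+\lambda[YZ]+c\lambda[Y\dot Z]=[k(Y)]+O(1).\tag{5}$$

Let $\ell=\pi/\omega$ be half the critical period. Split $\dot Z=\Xi+R$, where
$$\Xi(t)=\frac{\omega^2}2\int_0^\ell Z(t+s)\,ds.$$
We claim that
$$\|Y+\lambda Z\|^2+\|R\|^2\le(2+C/\tau)W,\qquad\|Y+Y(\cdot+\ell)\|^2\le CW.\tag{6}$$
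The map $Z\mapsto\Xi$ has multiplier $\xi=\omega^2(e^{i\theta\ell}-1)/(2i\theta)$. Put $r=|i\theta-\xi|/\sqrt{1+\theta^2}$. By symmetry, it suffices to show for $\theta\ge0$ that
$$|1-G|^2+r^2\le(2+C/\tau)w,\qquad|1+e^{i\theta\ell}|^2\le Cw.\tag{7}$$

We have
$$2w=|1-G|^2+B,\qquad B=1-|G|^2-2c\operatorname{Re}(i\theta G).$$
Also $|1-e^{-i\phi}|\le2|1-G|$. The function $\theta\ell-\pi-\phi=\theta\arctan(\omega)/\omega-\arctan\theta$ vanishes at $\omega$ and is $1$-Lipschitz. Hence
$$|1+e^{i\theta\ell}|\le2|1-G|+\min(2,|\theta-\omega|).\tag{8}$$

*Case $\theta\le2\omega$.* The function $\phi$ is increasing and concave, with $\phi(0)=-\pi$ and $\phi(\omega)=0$. Thus $\tau|\theta-\omega|\le|\phi|\le\pi$, and so
$$|\theta-\omega|\le\frac\pi\tau|1-G|.$$
Since $\xi(\omega)=i\omega$ and $|\xi'|\le\pi^2/4$, we have $r\le C|\theta-\omega|$.

Let $B_c$ denote $B$ for $\lambda=\lambda_c$. Then $B_c(\omega)=0$, and the choice of $c$ gives
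$$B_c'(\omega)=2\omega\lambda_c^{-2}-2c\omega(\tau+\lambda_c^{-2})=0.$$
Moreover $|B_c''|\le C$ on $[0,2\omega]$, because $c\tau\le1$ and $\theta\tau\le2\pi$. For smaller $\lambda$, direct substitution gives $B\ge(\lambda/\lambda_c)B_c$. Therefore $B\ge-C(\theta-\omega)^2$, and
$$2w\ge(1-C\tau^{-2})|1-G|^2.$$
These bounds and (8) prove (7).

*Case $\theta\ge2\omega$.* Here
$$\Gamma:=1-|G|^2\ge\frac{\theta^2-\omega^2}{1+\theta^2}\ge\frac38\min(1,\theta^2).$$
Bound $|\operatorname{Re}(i\theta G)|$ by $\theta|1-G|$ for $\theta\le1$, and by $\lambda$ for $\theta\ge1$. We obtain
$$2w\ge(1-C/\tau)\big(\Gamma+|1-G|^2\big).$$
With (8), this proves the second part of (7). The first part follows from
$$i\theta-\xi=i\,\frac{\theta^2-\omega^2}\theta-\frac{\omega^2}{2i\theta}(1+e^{i\theta\ell}),$$
which gives $r\le\sqrt\Gamma+\frac\omega4|1+e^{i\theta\ell}|$. This proves (6), and in particular $W\ge0$.

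**Step 4: Cubic terms cancel over half a period.** Let $f_1,f_2,f_3$ be convolutions of $Y$ with scalar measures of total variations $v_1,v_2,v_3$. Write $\tilde f=f(\cdot+\ell)$. Then
$$2[f_1f_2f_3]=\big[(f_1+\tilde f_1)f_2f_3-\tilde f_1(f_2+\tilde f_2)f_3+\tilde f_1\tilde f_2(f_3+\tilde f_3)\big].$$
Hölder's and Young's inequalities, together with (6), yield
$$|[f_1f_2f_3]|\le Cv_1v_2v_3\sqrt{QW}\le Cv_1v_2v_3(Q+W).\tag{9}$$
For $Z$, $\dot Z$ and $\Xi$, the total variations are at most $1$, $2$ and $\pi\omega/2\le C/\tau$.

**Step 5: Nonlinear analysis.** On $I$,
$$k(y)=\tfrac12y^3+O(y^4),\qquad k''(y)=2-\frac1{1+y}-\frac1{(1+y)^2}\le\frac{14}9.$$
First, Lemma 1 applied to $(Y,\lambda Z)$ gives
$$[k(Y)]+[k(\lambda Z)]\le(1-c_1)\|Y+\lambda Z\|^2-c_1Q.\tag{10}$$

Second, $k(Z)-k(\lambda Z)=\frac12(1-\lambda^3)Z^3+O((\lambda-1)Z^4)$, and $\lambda-1\le C/\tau^2$. By (9),
$$[k(Z)]-[k(\lambda Z)]\le\frac C\tau(Q+W).\tag{11}$$

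Third, apply Taylor's formula to $Y(t-\tau)=Z+\dot Z$. Since $[k'(Z)\dot Z]=0$,
$$[k(Y)]-[k(Z)]=[h\dot Z^2],\qquad h=\int_0^1(1-s)k''(Z+s\dot Z)\,ds.$$
Here $h\le7/9$ and $h=\frac32Z+\frac12\dot Z+O(Z^2+\dot Z^2)$. Expand $\dot Z^2=R^2+2R\Xi+\Xi^2$.

Hölder's inequality and (6) give $|[hR\Xi]|\le(C/\tau)\sqrt{QW}$. In $[h\Xi^2]$, the cubic part is bounded by (9), and the remainder is at most $CQ/\tau^2$. Hence
$$[k(Y)]-[k(Z)]\le\frac79\|R\|^2+\frac C\tau(Q+W).\tag{12}$$

Add (10), (11) and (12). Using $7/9\le1-c_1$, (5) and (6), we find
$$2W\le2(1-c_1)W-c_1Q+\frac C\tau(Q+W)+O(1).$$
For $\tau\ge\tau_0$ with $\tau_0$ large, this gives $Q+W=O(1)$. Neither $\tau_0$ nor the resulting $\lambda_0$ depends on $P$. ∎

The restriction to hipsters cannot be dropped from a statement that is uniform in $P$. Fix $1/2<q<1$ and take $\beta=P$, so that $\lambda<1$. Consider histories with $x_1\ge(1-q)/2$ and all other shares equal. For large $P$ they satisfy $\sigma_1(\beta x)\ge1/2$, so this set is invariant. A mainstream trend then coexists with the stable disordered state.

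### 3.3. The bifurcation is always supercritical

Near the disordered state we need no restriction on $\lambda$. The general form of Hopf bifurcation with permutation symmetry is studied in [4]. Here we determine the sign that matters for (2).

**Proposition 4 (Supercriticality).** *Let $P\ge2$ and $\lambda>1$. There is a neighbourhood of the disordered state with the following property for $\tau$ close to $\tau_c(\lambda)$. Solutions starting in it converge if $\tau\le\tau_c$. If $\tau>\tau_c$, they satisfy $\limsup_t|Px(t)-1|=O(\sqrt{\tau-\tau_c})$.*

*Proof.* **Step 1: Reduction to normal form.** Take $\tau=\tau_c$, so that $\lambda=\lambda_c$ in the notation above. The variable $u=-\lambda z$ solves $\dot u=-u-\lambda y(t-\tau)$, with
$$y=u+\tfrac12(u^2-\langle u^2\rangle)+\tfrac16(u^3-\langle u^3\rangle)-\tfrac12u\langle u^2\rangle+O(|u|^4).$$
We use the standard center manifold reduction [5, 7]. The critical modes are $\zeta e^{i\omega t}+\text{c.c.}$, with $\zeta\in\mathbb C^P$ and $\langle\zeta\rangle=0$. The second-order correction is $u_0+(u_2e^{2i\omega t}+\text{c.c.})$, where, writing $G_2=G(2\omega)$,
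$$u_0=-\frac\lambda{1+\lambda}\big(|\zeta|^2-\langle|\zeta|^2\rangle\big),\qquad u_2=\frac{G_2}{2(1-G_2)}\big(\zeta^2-\langle\zeta^2\rangle\big).$$
The cubic normal form is $\dot\zeta=(F-\langle F\rangle)/(\tau+(1+i\omega)^{-1})$, with
$$F=\zeta u_0+\bar\zeta u_2+\tfrac12|\zeta|^2\zeta-\zeta\langle|\zeta|^2\rangle-\tfrac12\bar\zeta\langle\zeta^2\rangle.$$
The reciprocal of the denominator is a positive multiple of $1+ic\omega$. Thus $\frac d{dt}\langle|\zeta|^2\rangle$ is a positive multiple of
$$-\langle|\zeta|^4\rangle+\frac{\langle|\zeta|^4\rangle-\langle|\zeta|^2\rangle^2}{1+\lambda}+b\big(\langle|\zeta|^4\rangle-|\langle\zeta^2\rangle|^2\big),\qquad b=\operatorname{Re}\frac{1+ic\omega}{2(1-G_2)}.$$

**Step 2: Sign of the quartic form.** It suffices to show that $|b|<\lambda/(1+\lambda)$. We have $|G_2|\ge1/2$ and
$$\phi(2\omega)=\pi-2\arctan\omega+\arctan2\omega\in(\pi/2,\pi).$$
Hence $\operatorname{Re}G_2<0$ and $|1-G_2|^2\ge5/4$. Since $\omega\tau>\pi/2$, we also have $c\omega\le\frac2\pi(1-\lambda^{-2})$. Therefore
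$$|b|\le\sqrt{\tfrac15\big(1+\tfrac4{\pi^2}(1-\lambda^{-2})^2\big)}.$$
This is below $0.46<1/2$ for $\lambda\le6/5$, and below $0.54<6/11$ for $\lambda\ge6/5$. The quartic form is thus negative definite.

On the parameter-dependent center manifold, $U=\langle|\zeta|^2\rangle$ consequently satisfies $\dot U\le2\operatorname{Re}\mu(\tau)\,U-c'U^2$ near zero, for some $c'>0$. The claims follow from the transversal crossing of $\mu(\tau)$ and the local attractivity of the center manifold. ∎

## 4. Fashion cycles at low noise

We now fix $P$ and let $\beta$ grow. We consider two populations:

- only hipsters ($q=1$, $P\ge2$), in which case we put $K=P$;
- a minority of hipsters ($0<q\le1/2$, $P\ge3$), in which case we put $K=P-1$.

For $\tau>0$, let $E=e^\tau$, and let $\rho$ be the unique solution in $(E,\infty)$ of
$$(\rho^{K-1}-E)(\rho-E)=(E-1)^2.\tag{13}$$

**Proposition 5 (Stable fashion cycles).** *Fix $P,q,\tau$ as above, and any cyclic ordering $a\in\mathbb Z/K\mathbb Z$ of $K$ styles. For all large $\beta$, equation (2) has an orbitally exponentially stable periodic solution with $x_{a+1}(t+T_\beta)=x_a(t)$. As $\beta\to\infty$, we have $T_\beta\to\log\rho$, and the peak fraction of hipsters wearing each of these styles tends to*
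$$\frac{1-\rho^{-1}}{1-\rho^{-K}}>1-e^{-\tau}.$$

This gives $(P-1)!$ coexisting stable cycles in the first case, and $P(P-2)!$ in the second.

*Proof.* **Step 1: The noiseless orbit.** At $\beta=\infty$, hipsters choose the style least worn at time $t-\tau$, and mainstreams choose the most worn. Let $T=\log\rho>\tau$. Let $p$ be the $KT$-periodic solution of
$$\dot p=-p+\mathbf 1_{[\tau,T+\tau)}\qquad(t\bmod KT).$$
Its minimum is $p_-=(\rho-1)/(\rho^K-1)$, and its maximum $\rho^{K-1}p_-$ is the peak in the statement. Set $x_a(t)=qp(t-aT)$. If $K=P-1$, give the remaining style the share $1-q$, which strictly exceeds all other shares.

At time $\tau$ we have $x_a=q\rho^ap_-$ for $0\le a<K$. Style $0$ then rises while the other rotating styles decay proportionally. It overtakes style $1$ at the time $t$ given by $e^{t-\tau}=1+(\rho-1)p_-$. Equation (13) is equivalent to
$$(\rho-E)(\rho^K-1)=E(\rho-1)^2,$$
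so this time is $T$. By symmetry, style $a$ is the unique least worn style on $(aT,(a+1)T)$. Thus $x$ is a solution. At the crossing, $\frac d{dt}(x_0-x_1)=q$.

**Step 2: Linear analysis.** Fix $t_*\in(\tau,T)$, and let $\varphi_*$ be the history of this orbit on $[t_*-\tau,t_*]$. Style $0$ is strictly least worn throughout that interval. For a nearby history $\varphi$, the noiseless solution up to a time slightly beyond $t_*+T$ depends only on $v=\varphi(t_*)$, and is smooth in $v$ near that final time. Hipsters choose style $0$ until $t_c(v)+\tau$ and style $1$ afterwards, where $t_c(v)$ is the crossing time near $T$.

Write a variation as $\delta x=e^{t_*-t}H$. It moves the crossing by $\delta t_c=-(\delta x_0-\delta x_1)(T)/q$. The vector $H$ is therefore constant, except for a jump $E(H_0-H_1)(\mathbf e_1-\mathbf e_0)$ at time $T+\tau$.

After time $T$ and the relabeling $a\mapsto a-1$, the derivative is $\rho^{-1}\mathcal M$, where
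$$\mathcal MH=\big(EH_0+(1-E)H_1,\ H_2,\dots,H_{K-1},\ (1-E)H_0+EH_1\big).$$
If $K=P$, we restrict $\mathcal M$ to $\sum_a H_a=0$. If $K=P-1$, the $K$ rotating shares are coordinates on the simplex.

The characteristic polynomial of $\mathcal M$ is $(\mu^{K-1}-E)(\mu-E)-(E-1)^2$, and $\rho$ is a simple root. For $|\mu|\ge\rho$,
$$|\mu^{K-1}-E|\,|\mu-E|\ge(E-1)^2,$$
with equality only at $\mu=\rho$. All other roots thus have modulus less than $\rho$.

The eigenvalue $1$ of $\rho^{-1}\mathcal M$ corresponds to time translation. On the transversal section $v_0=x_0(t_*)$, the relabeled return map therefore contracts near its fixed point, by a factor $\vartheta<1$ in a suitable norm $|\cdot|$.

**Step 3: Finite noise.** Fix a small $\eta>0$ and a sufficiently small ball of histories around $\varphi_*$. All limits below are as $\beta\to\infty$, uniformly on this ball.

When the least worn style is separated from the others by a fixed gap, $\sigma(-\beta x)$ and its derivative are exponentially close to their noiseless values. The same holds for the mainstream term throughout, when that term is present. By the method of steps, the solution and its first derivatives in $t$ and $\varphi$ are exponentially close to the noiseless ones until time $T+\tau-\eta$. This range includes the crossing window $[T-\eta,T+\eta]$.

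For $t$ in that window, put $f=x_0-x_1$ and $\Lambda(s)=1/(1+e^{-s})$. The hipster term at time $t+\tau$ equals
$$q\big(\mathbf e_0+\Lambda(\beta f(t))(\mathbf e_1-\mathbf e_0)\big),$$
up to an error that is exponentially small together with its derivative in $\varphi$. Since $\dot f=q-f+o(1)$, the measures $\beta\Lambda'(\beta f(t))\,dt$ have bounded mass and converge to $q^{-1}\delta_{t_c}$. The derivative of $f$ in a direction $\psi$ is
$$e^{t_*-t}(\psi_0-\psi_1)(t_*)+o(1)\|\psi\|_\infty.$$
Integrating across the switch therefore produces, in the limit, the derivative of the noiseless switch.

After this window the gap is again bounded below, and the exponential estimates apply. We obtain three conclusions.

- The solution converges uniformly to the noiseless one.
- Its derivative in direction $\psi$ is bounded throughout by $C|\psi(t_*)|+o(1)\|\psi\|_\infty$.
- Near time $t_*+T$, its derivatives in $t$ and $\varphi$ converge in norm to the noiseless ones.

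Let $\Psi_\beta$ be the relabeled return map on histories in the section. Then $\Psi_\beta\varphi_*\to\varphi_*$. For two histories $\varphi,\varphi'$ with endpoints $v,v'$,
$$|(\Psi_\beta\varphi-\Psi_\beta\varphi')(t_*)|\le\vartheta|v-v'|+o(1)\|\varphi-\varphi'\|_\infty,$$
$$\|\Psi_\beta\varphi-\Psi_\beta\varphi'\|_\infty\le C|v-v'|+o(1)\|\varphi-\varphi'\|_\infty.$$
Choose $\epsilon>0$ with $\vartheta+C\epsilon<1$. For large $\beta$, the map $\Psi_\beta$ contracts a small ball into itself in the norm $|v|+\epsilon\|\varphi\|_\infty$. Its fixed point tends to $\varphi_*$ and gives the stable periodic solution.

Finally, the distribution $g$ of styles among hipsters solves $\dot g=-g+\sigma(-\beta x(t-\tau))$. Its periodic profile therefore tends to $(p(t-aT))_a$. ∎

## 5. Conclusion

Whether choice dissolves the hipster effect depends on how the number of styles compares with the sensitivity of the agents. With $P\ge\beta$ styles, a population of hipsters reaches full diversity whatever the delay. With fewer, a long enough delay makes it oscillate. For any fixed $P$, sufficiently sensitive hipsters can synchronize stably, with more than a fraction $1-e^{-\tau}$ of them wearing each fashion at its peak. From three styles on, this happens however small a minority they form, whereas the binary Hopf bifurcation requires a hipster majority.

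One part of the picture remains open. We have not computed $\lambda_0$, and our proof gives a value close to $1$. For $\lambda>\lambda_0$ and $\tau\le\tau_c(\lambda)$, we prove only local stability. We expect Proposition 3 to hold for all $\lambda$. That statement would be a many-style analogue of Wright's conjecture, whose scalar case was settled with computer assistance in [2]. We also do not claim that the cycles of Section 4 are the only attractors. The dependence of the linear threshold on the choice rule was examined in [6], and its global counterpart is a natural next question.
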